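\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\op}{\mathcal}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Contracting the unstable branches of prestable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Bae and Schmitt that a Chow class on the stack of prestable curves is determined by its pullback to stable curves with enough additional marked points. In codimension $d$, and in every genus, $5d+3$ points are enough. Along the way we express the Chow groups of this stack through those of products of moduli spaces of stable curves.
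\end{abstract}
\maketitle

Let $\M_{g,n}$ denote the stack of prestable curves of genus $g$ with $n$ marked points over a field. It contains the moduli space $\Mb_{g,n}$ of stable curves as an open substack, but it is not of finite type and its points have automorphism groups of unbounded dimension. Erasing the last $m$ markings of a stable curve, and contracting nothing, defines smooth morphisms $F_m\colon \Mb_{g,n+m}\to\M_{g,n}$ which together form an atlas. Write $\CH^d$ for the Chow group in codimension $d$ with rational coefficients. Our main result is:

\begin{theoremA}
Let $(g,n)\neq(1,0)$ and $d\geq 0$. The pullback
\begin{equation*}
F_m^\ast\colon \CH^d(\M_{g,n})\longrightarrow \CH^d(\Mb_{g,n+m})
\end{equation*}
is injective for all $m\geq 5d+3$. If $2g-2+n>0$, it is injective for all $m\geq 5d$ and is not injective for $m<2d$.
\end{theoremA}

Injectivity for large $m$ was conjectured by Bae and Schmitt \cite[Conjecture 3.1]{BS2}, who tested it by computer in genus $0$ for small $n$ and $d$. The pair $(1,0)$ is excluded there as well, because the intersection theory of \cite{Kresch} does not apply to it. We know of no pair $(g,n)$ for which the conjecture had been proved in all codimensions.

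The image of $F_m$ misses only a locus of large codimension. The difficulty is that the fibers of $F_m$ are open configuration spaces, so there is no pushforward with which to invert $F_m^\ast$. For example, the locus $B\mathrm{PGL}_2$ of smooth curves in $\M_{0,0}$ has nonzero classes in every even codimension. Those of positive codimension all vanish on its preimage $\op{M}_{0,m}$, so they have to be recovered from the boundary.

Our method resembles Ward's proof \cite{Ward} that the bar construction of a semi-direct product operad $\op{P}\rtimes G$ is the Borel construction of the bar construction of $\op{P}$. He views a tree with unary vertices as a stable tree whose branches carry labels built from $G$. He then removes these labels by a homotopy which grafts a new piece onto a branch and scales it, while the semi-direct product relation passes group elements across the vertices. A prestable curve is an object of the same kind for $G=\mathbb{G}_m$. A rational component with two special points is a unary vertex, and the moduli stack of such components is $BG$. The analog of grafting and scaling is the deformation to the normal cone of a marked point. It yields relations which we can solve for the labels in $BG$, leaving only stable curves. We use Ward's picture of labeled branches rather than the statement of his theorem, and no result below depends logically on \cite{Ward}.

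The theorem and its proof have three consequences. First, every relation among Chow classes on $\M_{g,n}$ can be checked on one explicit moduli space of stable curves, and so can the property of being tautological (Corollary \ref{taut}).

Second, we obtain an additive description of $\CH^\ast(\M_{g,n})$ in every genus (Corollary \ref{additive}). In genus $0$ generators and relations were found in \cite{BS2}, after work on particular open substacks by Fulghesu \cite{Ful} and Oesinghaus \cite{Oes}.

Third, every open substack of finite type of $\M_{0,n}$ has a rational Hilbert series (Corollary \ref{hilb}). For unions of strata this was asked in \cite{BS2}.

Section \ref{pre} fixes conventions and recalls what we need about Chow groups and nodal curves. In Section \ref{strata} we separate a curve into its stable part and its labels, and show that the resulting strata detect all classes. Section \ref{main} constructs the homotopy, eliminates the labels and deduces Theorem A. Section \ref{disc} contains the corollaries on tautological classes and Hilbert series, and some open questions. An appendix works out the first cases.

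\section{Prerequisites}\label{pre}

\begin{assumption}
Throughout, $(g,n)\neq(1,0)$ and Chow groups have rational coefficients.
\end{assumption}

\subsection{Chow groups}
Call a smooth algebraic stack \emph{admissible} if its open substacks of finite type are stratified by quotient stacks and if, for each $d$, one of them has a complement of codimension greater than $d$. Then $\CH^d$ may be computed on any such open substack. The stacks $\M_{g,n}$ are admissible \cite{BS1}, and so are open substacks and finite products of admissible stacks. We use the following properties of Kresch's Chow groups \cite{Kresch}; see also \cite{BS1}.

\begin{enumerate}
\item For admissible $X$, $\CH^\ast(X)$ is a ring with Chern classes, contravariant for all morphisms. Projective morphisms have pushforwards which satisfy the projection formula. For a smooth projective variety $Y$, pushforward along $X\times Y\to X$ commutes with pullback in $X$.
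\item For a closed substack $i\colon Z\to X$, the sequence
\[\CH_\ast(Z)\to\CH_\ast(X)\to\CH_\ast(X\setminus Z)\to0\]
is exact. If $Z$ is smooth with normal bundle $N$, then $i^\ast i_\ast\gamma=c_{\mathrm{top}}(N)\gamma$.
\item Pullback along an affine bundle is an isomorphism. In particular the two fibers at $0$ and $1$ of a morphism defined on $X\times\A^1$ induce the same pullback.
\item $\CH^\ast(X\times B\mathbb{G}_m)=\CH^\ast(X)[t]$, where $t$ is the first Chern class of the universal line bundle.
\item $\CH^\ast([X/K])=\CH^\ast(X)^K$ for a finite group $K$.
\end{enumerate}

\subsection{Graphs}
A graph always means the dual graph of a prestable curve of type $(g,n)$, taken up to isomorphism. Its set of edges is $E(\Gamma)$. A vertex $v$ has a genus $g_v$ and a valence $n_v$, which counts legs and half-edges.

\begin{definition}
We use the following terms.
\begin{enumerate}
\item A vertex is {\bf unstable} if $g_v=0$ and $n_v\leq2$, and {\bf stable} otherwise.
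\item The {\bf defect} of $\Gamma$ is $a(\Gamma)=\sum(3-n_v)$, summed over the unstable vertices. The defect $a(C)$ of a curve is that of its dual graph.
\item A graph is {\bf standard} if each of its edges has an unstable endpoint.
\end{enumerate}
\end{definition}

Since $(g,n)\neq(1,0)$, no unstable vertex carries a loop, and every stable vertex has $2g_v-2+n_v>0$. Contracting all edges between stable vertices in the dual graph of $C$ gives a standard graph $\Gamma(C)$ of the same defect.

The defect of $C$ is the least number of points one must mark to make $C$ stable. Hence the locus $U_r\subset\M_{g,n}$ of curves with defect at most $r$ is the image of $F_r$. It is open and of finite type. We put $U_{-1}=\emptyset$.

\begin{lemma}\label{defect}
Every graph satisfies $a(\Gamma)\leq 2|E(\Gamma)|+3$. If $2g-2+n>0$, then $a(\Gamma)\leq2|E(\Gamma)|$.
\end{lemma}
\begin{proof}
There are at most $|E(\Gamma)|+1$ vertices. Each contributes at most $2$ to the defect, unless it is the only vertex, in which case it contributes at most $3$. If $2g-2+n=\sum_v(2g_v-2+n_v)$ is positive, some vertex is stable and contributes nothing.
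\end{proof}

\subsection{Gluing and cotangent lines}
We write $L_h$ for the cotangent line at a marking or half-edge $h$, and $\psi_h=c_1(L_h)$. The following facts are standard \cite{ACG,BS1}.

The gluing morphism $\xi_\Gamma\colon\prod_v\M_{g_v,n_v}\to\M_{g,n}$ is representable, finite and unramified. Its fiber over $C$ is the set of ways to identify $\Gamma$ with a contraction of the dual graph of $C$. Its normal bundle is the sum of $L_h^\vee\otimes L_{h'}^\vee$ over the edges $\{h,h'\}$.

On $\Mb_{0,N}$, for distinct markings $i,j,l$,
\begin{equation}\label{psiboundary}
\psi_i=\text{the sum of the boundary divisors separating $i$ from $\{j,l\}$.}
\end{equation}

The stabilizing map $\pi\colon\Mb_{g,N+1}\to\Mb_{g,N}$ is the universal curve, and $L_{N+1}=\omega_\pi(p_1+\dots+p_N)$, where the $p_i$ are the sections.

\subsection{Unary vertices}\label{unary}
Put $G=\mathbb{G}_m$, and call the two markings on $\M_{0,2}$ by the names $0$ and $\infty$. For a line bundle $L$ let $P(L)$ be the family of smooth two-pointed rational curves with $L_\infty=L$ and $L_0=L^\vee$. Every smooth family has this form, so the locus of smooth curves $\M^{sm}_{0,2}$ is $BG$. On it $\psi_\infty=t$ and $\psi_0=-t$.

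Erasing one or both markings gives maps $BG\to\M_{0,1}^{sm}\to\M_{0,0}^{sm}$. The first is an affine bundle, so it is an isomorphism on Chow groups. The second is the universal conic $q$, and $q^\ast$ is injective because $q_\ast(c_1(T_q)\,q^\ast\gamma)=2\gamma$. Both statements persist after taking the product with an admissible stack.

\section{Detection on strata}\label{strata}

In this section we stratify $\M_{g,n}$ by the standard graph $\Gamma(C)$. Unlike the usual stratification by dual graphs, this one keeps the stable parts of the curve compact. As a result every normal direction is acted on nontrivially by the automorphisms of some unstable component.

\begin{definition}
For a standard graph $\Gamma$ put
\begin{equation*}
\Mb_\Gamma=\prod_{v\text{ stable}}\Mb_{g_v,n_v},\qquad
\widetilde S_\Gamma=\Mb_\Gamma\times\prod_{v\text{ unstable}}\M^{sm}_{0,n_v},\qquad
S_\Gamma=[\widetilde S_\Gamma/\Aut(\Gamma)].
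\end{equation*}
\end{definition}

By subsection \ref{unary} we may regard $\CH^\ast(\widetilde S_\Gamma)$ as a subring of $\CH^\ast(\Mb_\Gamma)[t_v]$, with one variable for each unstable vertex. It is the whole ring except when $\Gamma$ is a single vertex of type $(0,0)$. For $\alpha\in\CH^\ast(\M_{g,n})$ we write $\alpha_\Gamma\in\CH^\ast(\Mb_\Gamma)[t_v]$ for the pullback of $\alpha$ to $\widetilde S_\Gamma$.

\begin{lemma}\label{closed}
Let $\Gamma$ be standard of defect $r$. Then $\xi_\Gamma^{-1}(U_r)=\widetilde S_\Gamma$, and $\xi_\Gamma$ induces a closed immersion $i_\Gamma\colon S_\Gamma\to U_r$ of codimension $|E(\Gamma)|$. The set $U_r\setminus U_{r-1}$ is the disjoint union of the $S_\Gamma$ over the finitely many standard graphs of defect $r$.
\end{lemma}
\begin{proof}
Let $C$ be glued from curves $C_v$ according to $\Gamma$, so that $a(C)=\sum_va(C_v)$. If $v$ is stable, then $a(C_v)\geq0$, with equality exactly when $C_v$ is stable. If $v$ is unstable, then $C_v$ is a tree of $l$ rational components $w$, and
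\begin{equation*}
a(C_v)\geq\sum_w(3-n_w)=3l-2(l-1)-n_v=(3-n_v)+(l-1).
\end{equation*}
So $a(C_v)\geq3-n_v$, with equality exactly when $C_v$ is smooth. This proves the first claim, and shows that $\widetilde S_\Gamma\to U_r$ is finite and unramified with image outside $U_{r-1}$.

For $C$ in the image, the nodes used in the gluing are exactly those lying on an unstable component. Thus $\Gamma(C)\cong\Gamma$, and the fiber over $C$ is a torsor under $\Aut(\Gamma)$. It follows that $i_\Gamma$ is representable, finite and unramified, with at most one point in each geometric fiber. Such a morphism is a closed immersion.

Finally, each curve $C$ lies in $S_{\Gamma(C)}$, and only finitely many dual graphs occur in $U_r$ because it is of finite type.
\end{proof}

The Euler class of the normal bundle of $S_\Gamma$ pulls back to
\begin{equation}\label{euler}
\epsilon_\Gamma=\prod_{\{h,h'\}\in E(\Gamma)}(-\psi_h-\psi_{h'})\in\CH^\ast(\Mb_\Gamma)[t_v].
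\end{equation}
In each factor one half-edge, say $h$, lies at an unstable vertex $v$, so $\psi_h=\pm t_v$. The class $\psi_{h'}$ does not involve $t_v$, because the edge is not a loop. Up to sign, the factor is therefore a monic polynomial in $t_v$. Consequently $\epsilon_\Gamma$ is not a zero divisor.

We can now use the argument of Atiyah and Bott \cite{AB}, which Fulghesu \cite{Ful} applied to rational curves with at most three nodes.

\begin{proposition}\label{exact}
For every $r\geq0$ the sequence
\begin{equation*}
0\to\bigoplus_{a(\Gamma)=r}\CH^{d-|E(\Gamma)|}(S_\Gamma)\xrightarrow{\ \sum i_{\Gamma\ast}\ }\CH^d(U_r)\to\CH^d(U_{r-1})\to0
\end{equation*}
is exact, where $\Gamma$ runs over standard graphs. A class $\alpha\in\CH^d(\M_{g,n})$ is zero if $\alpha_\Gamma=0$ for every standard graph with at most $d$ edges.
\end{proposition}
\begin{proof}
Excision and Lemma \ref{closed} give exactness in the middle and on the right. The $S_\Gamma$ of defect $r$ are disjoint, so the class $\sum i_{\Gamma\ast}\gamma_\Gamma$ pulls back to $\epsilon_\Gamma\gamma_\Gamma$ on $\widetilde S_\Gamma$. This vanishes only if $\gamma_\Gamma=0$, which gives exactness on the left.

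For the last claim, suppose inductively that $\alpha$ vanishes on $U_{r-1}$. On $U_r$ it is then a sum $\sum i_{\Gamma\ast}\gamma_\Gamma$ over graphs with at most $d$ edges. We have $\epsilon_\Gamma\gamma_\Gamma=\alpha_\Gamma=0$, so $\alpha$ vanishes on $U_r$. By Lemma \ref{defect} the complement of $U_{2d+3}$ has codimension greater than $d$, and hence $\alpha=0$.
\end{proof}

\begin{corollary}\label{additive}
There is an isomorphism of vector spaces
\begin{equation*}
\CH^d(\M_{g,n})\cong\bigoplus_{\Gamma\text{ standard}}\CH^{d-|E(\Gamma)|}(\widetilde S_\Gamma)^{\Aut(\Gamma)}.
\end{equation*}
The same holds for any open substack $U\subset\M_{g,n}$, with $\widetilde S_\Gamma$ replaced by $\widetilde S_\Gamma\cap\xi_\Gamma^{-1}(U)$.
\end{corollary}
\begin{proof}
Split the sequences of Proposition \ref{exact}. Each $\M_{0,n_v}^{sm}$ with $v$ unstable has a single point, so passing to $U$ only replaces $\Mb_\Gamma$ by an open substack $V_\Gamma$. The class $\epsilon_\Gamma$ is still not a zero divisor in $\CH^\ast(V_\Gamma)[t_v]$, and the same proof applies.
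\end{proof}

\section{Proof of the main theorem}\label{main}

By Proposition \ref{exact} we must recover the coefficients of the polynomials $\alpha_\Gamma$ from $F_m^\ast\alpha$. The coefficient of $t_v^k$ is read off from the family $P(\op{O}(1))$ over $\PP^k$. For $k>0$ this family cannot be made stable by adding markings, since a third disjoint section would trivialize it. We will replace it by a linear combination of families which can.

\subsection{The ring of branch labels}

\begin{definition}
A {\bf label} is a triple $u=(Y,y,C)$, where $Y$ is a smooth projective variety, $y\in\CH^\ast(Y)$, and $C$ is a family of curves classified by a map $f\colon Y\to\M_{0,2}$. For admissible $X$ and $\beta\in\CH^\ast(X\times\M_{0,2})$ put
\begin{equation*}
u(\beta)=\mathrm{pr}_{X\ast}\big(y\cdot(\mathrm{id}\times f)^\ast\beta\big)\in\CH^\ast(X).
\end{equation*}
Let $\op{A}$ be the $\Q$-vector space spanned by the labels, modulo the combinations which give zero for all $X$ and $\beta$.
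\end{definition}

Given labels $u_1,\dots,u_s$ and $\beta\in\CH^\ast(X\times\M_{0,2}^{\,s})$, define $(u_1\otimes\dots\otimes u_s)(\beta)$ in the same way using $Y_1\times\dots\times Y_s$. It can be computed by applying the $u_i$ one at a time in any order, with the remaining factors absorbed into $X$. It therefore depends only on the classes of the $u_i$ in $\op{A}$, and is linear in each.

Write $C\cup C'$ for the curve obtained by gluing $\infty\in C$ to $0\in C'$. By the previous paragraph,
\begin{equation*}
(Y,y,C)\,(Y',y',C')=(Y\times Y',\,y\times y',\,C\cup C')
\end{equation*}
defines an associative product on $\op{A}$. We do not assume that it has a unit. Multiplying $y$ by $\psi_0$ or $\psi_\infty$ gives operators on $\op{A}$, because $(\psi u)(\beta)=u(\psi\beta)$. They satisfy
\begin{equation}\label{ends}
\psi_0(uu')=(\psi_0u)u',\qquad\psi_\infty(uu')=u(\psi_\infty u').
\end{equation}

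\begin{definition}
For $k\geq0$ define two labels.
\begin{itemize}
\item $b_k=(\PP^k,1,P(\op{O}(1)))$.
\item $x_k=(\Mb_{0,k+3},1,C)$, where $C$ is the universal curve. Two of its markings are $0$ and $\infty$. The other $k+1$ are erased, and we call them {\bf spare points}.
\end{itemize}
A {\bf word} of weight $k$ is a nonempty product $x_{i_1}\cdots x_{i_l}$ with $i_1+\dots+i_l=k$. It has $k+l$ spare points. Let $\op{W}_k\subset\op{A}$ be the subgroup generated by the words of weight $k$.
\end{definition}

If $\beta$ restricts to $\sum_j\beta_jt^j$ on $X\times BG$, then $b_k(\beta)=\beta_k$. It follows that $\psi_\infty^jb_k=b_{k-j}$ for $j\leq k$. We also have $b_0=x_0$.

\subsection{The homotopy}

{\bf Informal description.} The nonzero tangent vectors at the marking $\infty$ form a $G$-torsor $\widetilde Y\to Y$, and the family $C$ is the quotient by $G$ of its pullback $\widetilde C$, on which that marking is framed. Scaling a neighborhood of the framed marking by a factor tending to infinity grafts a standard copy of $\PP^1$ onto $\widetilde C$. The process is equivariant if $G$ rotates the new component. Taking the quotient deforms $C$ to a curve with a new unary vertex, the Borel construction $\widetilde Y\times^G\PP^1$. In this way the class $\psi_\infty$ of the old curve is transferred to a label on the branch.

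\begin{lemma}\label{homotopy}
Let $C\to Y$ be a family in $\M_{0,2}$ over a smooth variety. Each of $C\cup P(L_\infty)$ and $P(L_0^\vee)\cup C$ is the fiber at $0$ of a family over $Y\times\A^1$ whose fiber at $1$ is $C$.
\end{lemma}
\begin{proof}
Blow up $C\times\A^1$ along $\infty(Y)\times\{0\}$ and take the strict transforms of the two sections. Let $z$ be a local coordinate along the fibers at $\infty$, and $s$ the coordinate on $\A^1$. The blow-up has charts $z=sw$ and $s=zw'$, so it is a family of prestable curves with the markings in the smooth locus.

Its fiber at $s=0$ is the union of $C$ and the exceptional divisor. The latter is a $\PP^1$-bundle, attached to $C$ at the old marking $\infty$. The new marking is $w=0$, and its cotangent line is $L_\infty$ because $w=z/s$. So the exceptional divisor is $P(L_\infty)$.

Blowing up the section $0$ instead gives a new component with cotangent line $L_0$ at its marking $0$. That component is $P(L_0^\vee)$.
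\end{proof}

The next identity intertwines multiplication by $\psi$ with grafting of labels from $BG$. Formulas of this shape are familiar from the comparison of ancestors with descendants \cite{KM} and from relative Gromov--Witten theory \cite{GV}.

\begin{proposition}\label{intertwine}
For every $u\in\op{A}$,
\begin{equation*}
u=\sum_{j\geq0}(\psi_\infty^ju)\,b_j=\sum_{j\geq0}(-1)^j\,b_j\,(\psi_0^ju).
\end{equation*}
\end{proposition}
\begin{proof}
Let $u=(Y,y,C)$. Both sums are finite because $\psi^j=0$ on $Y$ for $j>\dim Y$. Fix $\beta\in\CH^\ast(X\times\M_{0,2})$.

Let $\op{L}$ be the universal line bundle on $BG$. The family $C\cup P(\op{L})$ over $Y\times BG$ pulls $\beta$ back to a polynomial $\sum_j\beta_jt^j$ with $\beta_j\in\CH^\ast(X\times Y)$. By the definition of $b_j$,
\begin{equation*}
\big((\psi^j_\infty u)\,b_j\big)(\beta)=\mathrm{pr}_{X\ast}(y\,\psi_\infty^j\,\beta_j).
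\end{equation*}
The family $C\cup P(L_\infty)$ over $Y$ pulls $\beta$ back to $\sum_j\beta_j\psi_\infty^j$. By Lemma \ref{homotopy} and homotopy invariance, this is also the pullback of $\beta$ by the family $C$. Multiplying by $y$ and pushing forward gives the first equality.

The second follows in the same way from $P(L_0^\vee)\cup C$, for which $t=-\psi_0$.
\end{proof}

\subsection{Eliminating the labels}

Since $\psi_\infty x_0=0$, the case $u=x_0$ of Proposition \ref{intertwine} says that
\begin{equation}\label{idem}
x_0^2=x_0.
\end{equation}

\begin{lemma}\label{words}
The operators $\psi_0$ and $\psi_\infty$ send $\op{W}_k$ to $\op{W}_{k-1}$, where $\op{W}_{-1}=0$. Moreover $\psi_0^kx_k=\psi_\infty^kx_k=x_0$.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat $\psi_\infty$. For $k\geq1$, apply \eqref{psiboundary} on $\Mb_{0,k+3}$ to the markings $\infty$, $0$ and the first spare point. A divisor in the sum is given by choosing which $i$ of the other $k$ spare points lie on the side of $0$, where $0\leq i\leq k-1$. It is isomorphic to $\Mb_{0,i+3}\times\Mb_{0,k-i+2}$, and its universal curve is glued from those of the factors. The projection formula gives
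\begin{equation*}
\psi_\infty x_k=\sum_{i=0}^{k-1}\binom{k}{i}\,x_i\,x_{k-1-i}.
\end{equation*}
Together with \eqref{ends} and $\psi_\infty x_0=0$, this proves the first claim.

Now apply $\psi_\infty^{k-1}$ to this formula. Only the term $i=0$ survives, for dimension reasons, so $\psi_\infty^kx_k=x_0\,\psi_\infty^{k-1}x_{k-1}$. Induction and \eqref{idem} prove the second claim.
\end{proof}

\begin{proposition}\label{eliminate}
For every $k\geq0$, the label $b_k$ is an integer combination of words of weight $k$, each with at most $3k+1$ spare points.
\end{proposition}
\begin{proof}
We first show by induction that $b_k\in\op{W}_k$. This holds for $b_0=x_0$. Let $k\geq1$ and assume $b_j\in\op{W}_j$ for $j<k$. Apply both forms of Proposition \ref{intertwine} to $x_k$. By Lemma \ref{words} the terms with $j=k$ are $b_0b_k$ and $(-1)^kb_kb_0$. Thus
\begin{align*}
b_0b_k&=x_k-\sum_{j<k}(\psi_\infty^jx_k)\,b_j,\\
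(-1)^kb_kb_0&=x_k-\sum_{j<k}(-1)^jb_j\,(\psi_0^jx_k),
\end{align*}
and both right hand sides lie in $\op{W}_k$. Next apply Proposition \ref{intertwine} to $b_k$ itself:
\begin{equation*}
b_k=b_kb_0+b_0b_k+\sum_{0<j<k}b_{k-j}b_j.
\end{equation*}
Every term on the right lies in $\op{W}_k$, which completes the induction.

By \eqref{idem} we may assume that no word contains two consecutive letters $x_0$. A word of weight $k$ has at most $k$ letters other than $x_0$, so it then has at most $2k+1$ letters in all. Hence it has at most $3k+1$ spare points.
\end{proof}

We can now express the restriction of a class to a stratum in terms of stable curves.

\begin{proposition}\label{coeff}
Let $\Gamma$ be a standard graph and $\alpha\in\CH^d(\M_{g,n})$. Each coefficient of $\alpha_\Gamma$ is an integer combination of classes $\mathrm{pr}_\ast\,\xi^\ast F_{m'}^\ast\alpha$. Here $m'\leq3d+a(\Gamma)$, the map
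\begin{equation*}
\xi\colon\Mb_\Gamma\times Y\to\Mb_{g,n+m'}
\end{equation*}
is a gluing morphism, $Y$ is a product of spaces $\Mb_{0,N}$, and $\mathrm{pr}$ is the projection to $\Mb_\Gamma$.
\end{proposition}
\begin{proof}
Let $v_1,\dots,v_s$ be the unstable vertices. Define
\begin{equation*}
\phi\colon\Mb_\Gamma\times\M_{0,2}^{\,s}\to\M_{g,n}
\end{equation*}
by erasing $2-n_{v_i}$ of the markings on the $i$th factor and then gluing according to $\Gamma$. The restriction of $\phi^\ast\alpha$ to $\Mb_\Gamma\times(BG)^s$ is $\alpha_\Gamma$. So the coefficient of $\prod_it_{v_i}^{k_i}$ in $\alpha_\Gamma$ is
\begin{equation*}
(b_{k_1}\otimes\dots\otimes b_{k_s})(\phi^\ast\alpha),
\end{equation*}
and it can be nonzero only if $\sum k_i\leq d$.

By Proposition \ref{eliminate} this is an integer combination of classes $(w_1\otimes\dots\otimes w_s)(\phi^\ast\alpha)$, where $w_i$ is a word with at most $3k_i+1$ spare points. Let $Y$ be the product of the base varieties of the $w_i$. Such a class is obtained by pulling $\alpha$ back along a family of prestable curves over $\Mb_\Gamma\times Y$ and pushing forward to $\Mb_\Gamma$.

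Restore to this family all the spare points and all the markings erased by $\phi$. The result is glued from universal stable curves. So the family is classified by $F_{m'}\circ\xi$ for a gluing morphism $\xi$, where
\begin{equation*}
m'\leq\sum_i\big(3k_i+1+2-n_{v_i}\big)\leq3d+a(\Gamma).\qedhere
\end{equation*}
\end{proof}

\subsection{Changing the number of points}

The maps $F_{m+1}$ and $F_m\circ\pi$ are different, since $\pi$ may contract a component. The usual proof of the dilaton equation compares them nevertheless.

\begin{lemma}\label{dilaton}
Let $N=n+m$ and suppose $2g-2+N>0$. For every $\alpha\in\CH^\ast(\M_{g,n})$,
\begin{equation*}
\pi_\ast\big(\psi_{N+1}\,F_{m+1}^\ast\alpha\big)=(2g-2+N)\,F_m^\ast\alpha.
\end{equation*}
\end{lemma}
\begin{proof}
Let $Z\subset\Mb_{g,N+1}$ be the closed locus on which $\pi$ contracts a component. In the universal curve it is the disjoint union of the sections $p_i$ and the locus of nodes. The maps $F_{m+1}$ and $F_m\circ\pi$ are isomorphic on the complement of $Z$. By excision, $F_{m+1}^\ast\alpha-\pi^\ast F_m^\ast\alpha$ is pushed forward from $Z$.

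Residues trivialize $L_{N+1}=\omega_\pi(\sum p_i)$ along the sections, and trivialize its square along the nodes. So $\psi_{N+1}$ annihilates every class pushed forward from $Z$, and
\[\psi_{N+1}F_{m+1}^\ast\alpha=\psi_{N+1}\pi^\ast F_m^\ast\alpha.\]
Now push forward, using that $L_{N+1}$ has degree $2g-2+N$ on the fibers of $\pi$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem A]
Let $m\geq5d+3$, or let $m\geq5d$ and $2g-2+n>0$. Suppose $\alpha\in\CH^d(\M_{g,n})$ satisfies $F_m^\ast\alpha=0$. By Lemma \ref{dilaton}, $F_{m'}^\ast\alpha=0$ for every $m'\leq m$ for which $\Mb_{g,n+m'}$ is nonempty.

Let $\Gamma$ be a standard graph with at most $d$ edges. Lemma \ref{defect} gives $3d+a(\Gamma)\leq m$, so $\alpha_\Gamma=0$ by Proposition \ref{coeff}. Proposition \ref{exact} now shows that $\alpha=0$.

For the lower bound, assume $2g-2+n>0$ and $0\leq m<2d$. Let $\Gamma$ have one vertex of genus $g$ carrying all the legs, joined to $d$ rational vertices of valence one. It is standard and has defect $2d$. Consider $\xi_{\Gamma\ast}1\in\CH^d(\M_{g,n})$. By Lemma \ref{closed} this class restricts to $|\Aut(\Gamma)|\,i_{\Gamma\ast}1$ on $U_{2d}$, which is nonzero by Proposition \ref{exact}. It restricts to zero on $U_{2d-1}$, and $U_{2d-1}$ contains the image of $F_m$.
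\end{proof}

\section{Discussion and future directions}\label{disc}

\subsection{Tautological classes}

The tautological ring $R^\ast(\M_{g,n})$ is spanned by pushforwards of monomials in $\psi$ and $\kappa$ classes along gluing morphisms. It restricts onto $R^\ast(\Mb_{g,n})$, and $F_m^\ast$ sends it into $R^\ast(\Mb_{g,n+m})$ \cite{BS1}. Theorem A says that the relations in $R^d(\M_{g,n})$ are exactly the expressions which become relations on $\Mb_{g,n+5d+3}$. In particular, Pixton's conjectural list of relations on stable curves \cite{Pixton} would determine all tautological relations on prestable curves. Membership in the tautological ring is detected in the same way.

\begin{corollary}\label{taut}
Let $m\geq5d+3$. A class $\alpha\in\CH^d(\M_{g,n})$ is tautological if and only if $F_m^\ast\alpha$ is tautological.
\end{corollary}
\begin{proof}
Only the reverse implication is new, so suppose $F_m^\ast\alpha$ is tautological. By Lemma \ref{dilaton}, so is $F_{m'}^\ast\alpha$ for $m'\leq m$.

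Let $R_\Gamma\subset\CH^\ast(\Mb_\Gamma)$ be the subring generated by the tautological classes of the factors. The pullback of a tautological class along a gluing morphism is a sum of products of tautological classes \cite[Appendix A]{GP}. So Proposition \ref{coeff} shows that $\alpha_\Gamma\in R_\Gamma[t_v]$ for every standard graph with at most $d$ edges.

Assume that $\alpha$ vanishes on $U_{r-1}$, and write $\alpha=\sum i_{\Gamma\ast}\gamma_\Gamma$ on $U_r$. Then $\epsilon_\Gamma\gamma_\Gamma=\alpha_\Gamma$. Each factor of \eqref{euler} has coefficients in $R_\Gamma$ and is monic up to sign in some $t_v$. It therefore acts injectively on $(\CH^\ast(\Mb_\Gamma)/R_\Gamma)[t_v]$, and we conclude that $\gamma_\Gamma\in R_\Gamma[t_v]$.

It follows that $\gamma_\Gamma$ extends to a sum $\widetilde\gamma_\Gamma$ of products of tautological classes on $\prod_v\M_{g_v,n_v}$. Indeed, each $t_v$ is a $\psi$ class up to sign, except at a vertex of type $(0,0)$, where $\CH^\ast(B\mathrm{PGL}_2)=\Q[\kappa_2]$. By Lemma \ref{closed}, subtracting the tautological class $\sum\xi_{\Gamma\ast}\widetilde\gamma_\Gamma/|\Aut(\Gamma)|$ from $\alpha$ gives a class which vanishes on $U_r$. This class still satisfies the hypothesis. Repeating the step for $r=0,\dots,2d+3$ reduces $\alpha$ to zero.
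\end{proof}

\subsection{Hilbert series}

\begin{corollary}\label{hilb}
For every open substack $U\subset\M_{0,n}$ of finite type, $\sum_d\dim\CH^d(U)\,z^d$ is a rational function of $z$.
\end{corollary}
\begin{proof}
Only finitely many graphs contribute to Corollary \ref{additive}. The stratum $B\mathrm{PGL}_2$, if present, contributes $1/(1-z^2)$. Every other contribution is a shift of $\CH^\ast(V_\Gamma)[t_v]^{\Aut(\Gamma)}$, where $V_\Gamma$ is open in a product of spaces $\Mb_{0,N}$.

The ring $\CH^\ast(V_\Gamma)$ is finite dimensional \cite{Keel}, and $\Aut(\Gamma)$ acts on the $t_v$ by signed permutations. So the contribution is a finitely generated graded module over the finitely generated algebra $\Q[t_v]^{\Aut(\Gamma)}$. Its Hilbert series is therefore rational.
\end{proof}

\subsection{Questions}

We leave the following open.
\begin{enumerate}
\item For $2g-2+n>0$, the least $m$ for which $F_m^\ast$ is injective in codimension $d$ lies between $2d$ and $5d$. What is its exact value?
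\item The identities of Proposition \ref{eliminate} have integer coefficients, but we invert integers in passing to $\Aut(\Gamma)$-invariants, in subsection \ref{unary} and in Lemma \ref{dilaton}. How much of Theorem A holds for integral Chow groups?
\item Is there an analogous elimination of labels on the universal Picard stack over $\M_{g,n}$, where a unary vertex also carries a degree?
\end{enumerate}

\appendix
\section{The first cases}

For $k=1$ the three identities in the proof of Proposition \ref{eliminate} are
\begin{equation*}
b_0b_1=x_1-x_1x_0,\qquad -b_1b_0=x_1-x_0x_1,\qquad b_1=b_0b_1+b_1b_0.
\end{equation*}
Hence $b_1=x_0x_1-x_1x_0$. As a check, let $\delta$ be the divisor of singular curves in $\M_{0,2}$. The degrees of $\psi_0$, $\psi_\infty$ and $\delta$ on the relevant one-dimensional families are as follows.
\begin{center}
\begin{tabular}{c|rrr}
 & $\psi_0$ & $\psi_\infty$ & $\delta$\\ \hline
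$x_0x_1$ & $0$ & $1$ & $2$\\
$x_1x_0$ & $1$ & $0$ & $2$\\
$b_1$ & $-1$ & $1$ & $0$
\end{tabular}
\end{center}
In the first two rows, $\delta$ counts the three singular fibers over $\Mb_{0,4}$ together with a contribution of $-1$ from the node present in every fiber. The third row is the difference of the first two, as it should be.

We also illustrate Corollary \ref{additive} for $\M_{0,0}$. The standard graphs with at most four edges are the paths with one to five vertices, the stars with three and four edges, and the star with three edges in which one edge has been subdivided. Their contributions are:
\begin{center}
\begin{tabular}{l|ccccc}
 & $d=0$ & $d=1$ & $d=2$ & $d=3$ & $d=4$\\ \hline
no edges & 1 & 0 & 1 & 0 & 1\\
one edge & & 1 & 1 & 2 & 2\\
two edges & & & 1 & 1 & 4\\
three edges & & & & 2 & 3\\
four edges & & & & & 3\\ \hline
$\dim\CH^d(\M_{0,0})$ & 1 & 1 & 3 & 5 & 13
\end{tabular}
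\end{center}
The totals agree with the ranks found in \cite{BS2}.

\end{document}
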